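\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\epsilon}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{center}
{\bf\Large Compact Embedding of Generalized Sobolev Spaces\\[2pt] without Poincar\'e Inequalities}
\footnote{2020 Mathematics Subject Classification: 46E35, 46B50, 41A46, 35H20.
Key words and phrases: compact embedding, degenerate quadratic forms, metric entropy, logarithmic Sobolev inequality.}
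\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} We prove that a Sobolev inequality of order $p$ with exponent $N>p$ implies, by itself, compact embedding into $L^q$ for all $q<N$. The theorem is stated for abstract Sobolev spaces and then applied to the spaces defined by an arbitrary nonnegative quadratic form and three measures. The Poincar\'e inequality, the quasimetric and the doubling condition used by Chua, Rodney and Wheeden are not needed, and the embedding obeys the optimal entropy bound of Birman and Solomyak. We also determine exactly how much gain in integrability is required: an embedding into $L^p\psi(L)$ forces compactness if and only if $\psi(t)/(\log t)^{\max\{1,p/2\}}$ is unbounded as $t\to\infty$. The necessity is shown by a bounded quadratic form on a cube in $\R^3$.}

\section{The General Theorem}

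Our aim is to remove the Poincar\'e hypothesis from the compact embedding theorem of Chua, Rodney and Wheeden \cite[Theorem 1.1]{CRW}. That theorem concerns functions which are bounded in $L^N_w(\Omega)$ and whose generalized gradients are bounded in norm. It gives precompactness in $L^q_w(\Omega)$, $q<N$, provided that for each $\ep>0$, most of $\Omega$ is covered by finitely many sets on which a Poincar\'e inequality holds with constant $\ep$.

In the applications to degenerate Sobolev spaces, the $L^N_w$ bound comes from a Sobolev inequality, and the Poincar\'e inequality is a separate assumption. It is still assumed in the later results of Monticelli and Rodney \cite{MR}, Chua \cite{Ch}, and Bj\"orn and Ka\l amajska \cite{BK}. We show that the Sobolev inequality is enough.

The abstract result is proved in this section and applied to degenerate Sobolev spaces in Section 2. Section 3 characterizes the gains in integrability which force compactness. The example needed for that characterization is constructed in Section 4.

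We first fix some notation. Let $w$ be a measure on a $\sigma$-algebra of subsets of a set $\Omega$, with $0<w(\Omega)<\infty$, and let $f_{E,w}$ be the $w$-average of $f$ over $E$. Let $\cH$ be a linear space of real measurable functions on $\Omega$ with a seminorm $\|\cdot\|$, and put $\cB=\{f\in\cH:\|f\|\le1\}$. We write $M_q(\ep)$ for the supremum of the cardinalities of the subsets of $\cB$ that are $\ep$-separated in $L^q_w(\Omega)$, meaning that all mutual distances exceed $\ep$.

Call $\phi:\R^m\to\R$ \emph{admissible} if it is smooth, has bounded gradient and vanishes at $0$. Call $\cH$ \emph{stable} if $\phi(F)\in\cH$ whenever $\phi$ is admissible and $F=(f_1,\dots,f_m)\in\cH^m$. For $1\le r\le p<\infty$ we consider the following property.

\medskip
\noindent$(C_{r,p})$ The space $\cH$ is stable, and there is $A\ge1$ such that
\[
\Big(\sum_{j=1}^J\|\phi_j(F)\|^p\Big)^{1/p}\le A\Big(\sum_{i=1}^m\|f_i\|^r\Big)^{1/r}
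\]
for all $m$ and $J$, all $F\in\cH^m$, and all admissible $\phi_1,\dots,\phi_J$ which have disjoint supports and are $1$-Lipschitz for the $\ell^r$ norm on $\R^m$.
\medskip

This property expresses only the chain rule and the behavior of the norm on disjoint sets. It is a weak relative of the generalized contraction property of Kajino and Shimizu \cite{KS}. Here are three situations in which a stable $\cH$ has it.

\begin{enumerate}
\item[(a)] Let $\mathscr X$ be a normed space of vector-valued functions with $\|a{\bf g}\|_{\mathscr X}\le\|{\bf g}\|_{\mathscr X}$ for measurable $|a|\le1$. Assume property $(B_p)$ of \cite{CRW} for disjoint measurable sets $F_j$, namely $\sum_j\|{\bf g}\chi_{F_j}\|^p_{\mathscr X}\le C_2\|{\bf g}\|^p_{\mathscr X}$. Suppose that $\|f\|=\|Df\|_{\mathscr X}$, where $D\phi(F)=\sum_i\partial_i\phi(F)Df_i$. With $F_j=F^{-1}({\rm supp}\,\phi_j)$ we have $\|\phi_j(F)\|\le\sum_i\|\chi_{F_j}Df_i\|_{\mathscr X}$, and Minkowski's inequality gives $(C_{1,p})$. A term $\|f\|_{L^p_\nu}$ may be added to the seminorm.
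\item[(b)] If $\|f\|^p=\int|f|^pd\nu+\int|Df|^pd\mu$ and $|D\phi(F)|\le\sum_i|\partial_i\phi(F)||Df_i|$, then $(C_{p,p})$ holds with $A=1$. Indeed, at most one $j$ contributes at each point, and for that $j$ we have $|\phi_j(F)|^p\le\sum_i|f_i|^p$ and, by H\"older's inequality, $|D\phi_j(F)|^p\le\sum_i|Df_i|^p$.
\item[(c)] If $\|f\|^p=\int|f|^pd\nu+\iint|f(x)-f(y)|^pd\lambda(x,y)$, then $(C_{p,p})$ holds with $A=2$, since at most two $j$ contribute for each pair $(x,y)$.
\end{enumerate}

\begin{thm}\label{general}
Let $1\le r\le p<N\le\infty$ and $1/d=1/p-1/N$. Suppose that $\cH$ satisfies $(C_{r,p})$ and
\begin{equation}\label{sob}
\|f\|_{L^N_w(\Omega)}\le C_S\|f\|\quad\text{for all }f\in\cH.
\end{equation}

\noindent(i) Every bounded sequence in $\cH$ has a subsequence which converges a.e.-$w$, and in $L^q_w(\Omega)$ for all $1\le q<N$, to a function in $L^N_w(\Omega)$.

\noindent(ii) For $1\le q\le r$, and for all $1\le q<N$ if $r=p$,
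\begin{equation}\label{entropy}
\log M_q(\ep)\le C\Big(\frac{A\,C_S\,w(\Omega)^{1/q-1/N}}{\ep}\Big)^{d},\qquad\ep>0,
\end{equation}
where $C$ depends only on $p,q,N$.
\end{thm}

We make some observations before the proof. First, \eqref{entropy} is optimal. Let $w$ be the uniform probability on $k$ points and $\|f\|=k^{-1/N}(\sum_x|f(x)|^p)^{1/p}$. Then $A=C_S=1$, and $\cB$ contains all functions with values $\pm k^{-1/d}$, so $\log M_1(k^{-1/d}/2)\ge ck$. For the classical Sobolev inequality in $\R^n$ we have $d=n$, and \eqref{entropy} is the bound of Birman and Solomyak \cite{BS}.

Second, \cite[Theorem 1.1]{CRW} also applies when $N\le p$, and to sets of functions that are not closed under composition. In that generality its Poincar\'e hypothesis cannot be deleted. This is shown by $\cH=L^p(0,1)$ with $N=p$, and by the span of the Rademacher functions in $L^p(0,1)$ with any finite $N$.

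Finally, we may normalize. Divide $w$ by $w(\Omega)$ and multiply the seminorm by $AC_Sw(\Omega)^{-1/N}$. Writing $\|\cdot\|_q$ for the $L^q_w(\Omega)$ norm, we then have
\begin{equation}\label{normal}
w(\Omega)=1,\qquad\|f\|_N\le\|f\|,\qquad\sum_j\|\phi_j(F)\|_N^p\le\Big(\sum_i\|f_i\|^r\Big)^{p/r}
\end{equation}
for $\phi_j$ as in $(C_{r,p})$, and \eqref{entropy} becomes $\log M_q(\ep)\le C\ep^{-d}$. We assume \eqref{normal} for the rest of the section.

The main step shows that a Poincar\'e inequality holds automatically, on average over any finite family of functions. The sets depend on the family, but the bound for their number does not.

\begin{propn}\label{auto}
Let $f_1,\dots,f_m\in\cH$ and $k\in\mathbb N$. There are at most $k$ disjoint sets $E_\ell$, each with $w(E_\ell)\ge1/k$, such that the operator $Pf=\sum_\ell f_{E_\ell,w}\chi_{E_\ell}$ satisfies
\begin{equation}\label{avg}
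\sum_{i=1}^m\|f_i-Pf_i\|_r^r\le(C_0k^{-1/d})^r\sum_{i=1}^m\|f_i\|^r,
\end{equation}
where $C_0\ge1$ depends only on $p$ and $N$.
\end{propn}

\noindent{\bf Proof:} Put $\Gamma=(\sum_i\|f_i\|^r)^{1/r}$. If $\Gamma=0$ or $k=1$, take $P=0$. Otherwise, give $\R^m$ the $\ell^r$ norm $|\cdot|$, and let $\omega$ be the image of $w$ under $F=(f_1,\dots,f_m)$. For closed balls $B(y,t)$, write $V(y,t)=\omega(B(y,t))$, and set
\[
R_0(y)=\min\{t\ge0:V(y,t)\ge1/k\},\qquad R(y)=\min\{R_0(y),|y|\}.
\]
Both functions are $1$-Lipschitz, and $R_0(y)\to\infty$ as $|y|\to\infty$. We first prove that
\begin{equation}\label{Rint}
\int R^p\,d\omega\le Ck^{-p/d}\Gamma^p .
\end{equation}

By the differentiation theorem for Radon measures \cite[Chapter 2]{Ma}, $\liminf_{t\to0}t^{-m}V(y,t)>0$ for $\omega$-a.e.\ $y$. Fix such a $y$ with $R(y)>0$, and let
\[
t_n=16^{-n}R(y)/2,\qquad b_n=16^{nd}\,k\,V(y,t_n),\qquad n\ge0 .
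\]
Then $b_0<1$, and $b_n\ge c\,16^{-mn}$ for some $c>0$ independent of $n$. There is an $n$ with $b_n\le2b_{n+1}^{p/N}$. Indeed, if $N=\infty$ we can take $n=0$. If $N<\infty$ and there were no such $n$, induction would give $b_n<2^{-(N/p)^n}$ for $n\ge1$, contradicting the lower bound. Put $t=t(y)=t_{n+1}\le R(y)/32$. Since $d-dp/N=p$, the inequality $b_n\le2b_{n+1}^{p/N}$ reads
\begin{equation}\label{good}
R(y)^p\,V(y,16t)\le2^{p+1}16^d\,k^{-p/d}\,t^p\,V(y,t)^{p/N}.
\end{equation}

Apply the $5r$-covering lemma \cite[Chapter 2]{Ma} to the balls $B(y,3t(y))$, for the points $y$ as above with $|y|\le\rho$. We obtain countably many disjoint balls $B(y_j,3s_j)$, $s_j=t(y_j)$, such that the $B(y_j,16s_j)$ cover these points. The balls $B(y_j,3s_j)$ miss the origin. Mollifying $(2s_j-|y-y_j|)^+$ gives an admissible $1$-Lipschitz function $\phi_j$ which is supported in $B(y_j,3s_j)$ and is at least $s_j/2$ on $B(y_j,s_j)$. By \eqref{normal},
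\[
\sum_j(s_j/2)^p\,V(y_j,s_j)^{p/N}\le\Gamma^p .
\]
Since $R\le2R(y_j)$ on $B(y_j,16s_j)$, summing \eqref{good} over $j$ and letting $\rho\to\infty$ proves \eqref{Rint}.

Now let $\eta=k^{-1/d}\Gamma$ and $z_0=0$. Given $z_0,\dots,z_{\ell-1}$, let $z_\ell$ minimize $R_0$ on the closed set
\[
\{y:|y-z_i|\ge3(R_0(y)+\eta)\text{ for all }i<\ell\},
\]
and stop when this set is empty. As $R_0(z_1)\le R_0(z_2)\le\cdots$, we have $|z_\ell-z_i|>3R_0(z_\ell)$ for all $\ell\ge1$ and $i\ne\ell$. So for $\ell\ge1$, each point of $B(z_\ell,R_0(z_\ell))$ is strictly closer to $z_\ell$ than to any other $z_i$. These balls are therefore disjoint. They have measure at least $1/k$, so the process stops after at most $k$ steps. When it stops,
\[
\min_\ell|y-z_\ell|\le3(R(y)+\eta)\quad\text{for every }y .
\]

Let $E_\ell$ be the set of $x$ for which $z_\ell$ is the point nearest to $F(x)$, with ties decided by the index. Then $w(E_\ell)\ge1/k$ for $\ell\ge1$, and we define $P$ using these sets, omitting $E_0$. Let $(\bar f_1,\dots,\bar f_m)$ equal $z_\ell$ on $E_\ell$, $\ell\ge0$. Since $P\bar f_i=\bar f_i$ and $P$ is a contraction on every $L^q_w$,
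\[
\sum_i\|f_i-Pf_i\|_r^r\le2^r\sum_i\|f_i-\bar f_i\|_r^r\le6^r\int(R+\eta)^r\,d\omega .
\]
Now \eqref{avg} follows from \eqref{Rint} and H\"older's inequality. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{general}:} For $\ep\ge2$ and $q\le N$ we have $M_q(\ep)=1$, so let $\ep<2$. We begin with $q=r$. Suppose that $f_1,\dots,f_m\in\cB$ are $\ep$-separated in $L^r_w$ and lie within $2\ep$ of some $f_0$. Apply Proposition \ref{auto} with $k=\lceil(8C_0/\ep)^d\rceil$. At least half of the $f_i$ satisfy $\|f_i-Pf_i\|_r\le\ep/4$. Their images $Pf_i$ are $\ep/2$-separated, and lie in a ball of radius $2\ep$ in a space of dimension at most $k$. Comparing volumes gives $m\le2\cdot9^k$. Hence
\[
M_r(\ep)\le2\cdot9^kM_r(2\ep),
\]
and summing a geometric series yields $\log M_r(\ep)\le C\ep^{-d}$.

The case $q<r$ follows by H\"older's inequality. In particular $\cB$ is totally bounded in $L^1_w$. It is also bounded in $L^N_w$, so Fatou's lemma and interpolation between $L^1_w$ and $L^N_w$ give (i).

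It remains to treat $r=p<q<N$. Put $\theta=1/p-1/q$, so that $\theta<1/d$. We use the following counting fact, in which $P$ and $k$ are as in Proposition \ref{auto}, $a>0$, and $n\in(0,k]$ is real.
\begin{quote}
$(*)$ The functions $u$ in the range of $P$ with $\|u\|_p\le a$ can be divided into at most $(3ek/n)^n$ classes, each of diameter at most $2a(k/n)^\theta$ in $L^q_w$.
\end{quote}
To see this, take $a=1$ and $\lambda=(k/n)^{1/p}$, and round the value of $u$ on $E_\ell$ toward zero to a multiple $n_\ell\lambda$ of $\lambda$. The error is at most $\lambda$ in $L^\infty_w$ and at most $1$ in $L^p_w$, hence at most $(k/n)^\theta$ in $L^q_w$. Since $w(E_\ell)\ge1/k$, we have $\sum|n_\ell|\le\sum|n_\ell|^p\le n$. The number of such integer vectors is at most $\binom{2k+\lfloor n\rfloor}{\lfloor n\rfloor}\le(3ek/n)^n$.

Fix $\beta>0$ with $\gamma=1/d-\beta-(1+\beta)\theta>0$. Let $k\in\mathbb N$, and let $f_1,\dots,f_m\in\cB$ lie within $L^p_w$-distance $k^{-1/d}$ of some $f_0\in\cB$. For $j\ge0$, let $P_j$ be given by Proposition \ref{auto} for this family, with $2^jk$ in place of $k$. By Chebyshev's inequality there is $K=K(p,q,N)$ such that at least half of the $f_i$ satisfy
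\[
\|f_i-P_jf_i\|_p\le K2^{j\beta}(2^jk)^{-1/d}\quad\text{for all }j\ge0 .
\]
Sort these $f_i$ by the class of $P_0(f_i-f_0)$, using $(*)$ with $n=k$, and by the classes of all the $P_{j+1}(f_i-P_jf_i)$, using $(*)$ with $n=2^{-j\beta}k$. The logarithm of the number of possible outcomes is at most
\[
k\log(3e)+k\sum_{j\ge0}2^{-j\beta}\log\big(6e\,2^{j(1+\beta)}\big)=C_1k .
\]
If $g$ is the difference of two functions with the same outcome, then $\|P_0g\|_q\le2k^{-1/d}$ and
\[
\|P_{j+1}g\|_q\le\|P_jg\|_q+\|P_{j+1}(g-P_jg)\|_q\le\|P_jg\|_q+C2^{-j\gamma}k^{-1/d}.
\]
Since $P_jg\to g$ in $L^p_w$, Fatou's lemma gives $\|g\|_q\le C'k^{-1/d}$. Therefore
\[
M_q(C'k^{-1/d})\le2e^{C_1k}M_p(k^{-1/d})\le e^{Ck},
\]
and taking $k=\lceil(C'/\ep)^d\rceil$ completes the proof. $\Box$

\medskip
Compactness has been deduced from a Sobolev inequality before in special settings. Haj\l asz and Koskela \cite{HK} do so for positive continuous weights, where the classical Rellich--Kondrachov theorem is available locally; see also \cite{HL}. For Haj\l asz spaces, see \cite{AGS}. When $p=2$ and the seminorm comes from a Dirichlet form on $L^2_w$, a Sobolev inequality implies ultracontractivity of the heat semigroup, and with it compactness and eigenvalue bounds \cite{D}. That argument is linear, and it uses a closed form and the measure $w$ in the norm.

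Two ideas in the proof of Proposition \ref{auto} are borrowed. The iteration over radii is the one which derives volume bounds for balls from a Sobolev inequality \cite{Ca,KMR}. Regarding many functions as one map and localizing in its target is the device of Lee, Oveis Gharan and Trevisan \cite{LOT}.

\section{Applications in the Degenerate Case}

\subsection{Standing Assumptions}

Let $\Omega\subset\R^n$ be open, and let $Q(x)$ be a measurable nonnegative symmetric matrix on $\Omega$. Let $w,\nu,\mu$ be locally finite measures on the Lebesgue measurable subsets of $\Omega$, with $\mu$ absolutely continuous with respect to Lebesgue measure. For $1\le p<\infty$ and locally Lipschitz $f$, put
\begin{equation}\label{norm}
\|f\|=\Big(\int_\Omega|f|^p\,d\nu+\int_\Omega|\sqrt Q\,\nabla f|^p\,d\mu\Big)^{1/p}.
\end{equation}
As in \cite{CRW}, $Lip_{Q,p}(\Omega)$ is the space on which this is finite, and $Lip_{Q,p,0}(\Omega)$ is its subspace of compactly supported functions. Both are stable. Their completions are $W^{1,p}_{\nu,\mu}(\Omega,Q)$ and $W^{1,p}_{\nu,\mu,0}(\Omega,Q)$, whose elements are pairs $(f,\vec g)$. For $\cH\subset Lip_{Q,p}(\Omega)$, we write $\overline\cH$ for its closure in $W^{1,p}_{\nu,\mu}(\Omega,Q)$.

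\subsection{Global Compactness}

\begin{thm}\label{global}
Let $w(\Omega)<\infty$ and $1\le p<N\le\infty$. Let $\cH$ be a stable subspace of $Lip_{Q,p}(\Omega)$ on which \eqref{sob} holds. Then the continuous extension $\iota:\overline\cH\to L^N_w(\Omega)$ of the inclusion is compact into $L^q_w(\Omega)$ for $1\le q<N$, and the image of the unit ball satisfies \eqref{entropy} with $A=1$. If $w\ll\nu$, then $\iota(f,\vec g)=f$.
\end{thm}

\noindent{\bf Proof:} By (b) in Section 1, $\cH$ satisfies $(C_{p,p})$ with $A=1$. The image of the unit ball of $\overline\cH$ lies in the $L^q_w$ closure of $\cB$, so Theorem \ref{general} applies. For the last statement, approximate $(f,\vec g)$ by a sequence in $\cH$ which converges to $f$ a.e.-$\nu$, and hence a.e.-$w$. $\Box$

\medskip
For $\cH=Lip_{Q,p}(\Omega)$, this is \cite[Corollaries 3.15 and 5.2]{CRW} with every hypothesis on the quasimetric and on Poincar\'e inequalities deleted, and with a rate added.

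\subsection{Local Compactness}

Here $w(\Omega)$ may be infinite and $\cH$ need not be linear.

\begin{corollary}\label{local}
Let $1\le p<N<\infty$, $w\ll\nu$ and $\cH\subset Lip_{Q,p}(\Omega)$. Suppose that for each $x\in\Omega$ there are a constant $C_x$ and a Lipschitz function $\chi$, compactly supported in $\Omega$ and equal to $1$ near $x$, such that

\noindent(i) $\|f\|_{L^N_w}\le C_x\|f\|$ for all $f\in Lip_{Q,p}(\Omega)$ supported in ${\rm supp}\,\chi$;

\noindent(ii) $\|f\sqrt Q\,\nabla\chi\|_{L^p_\mu}\le C_x\|f\|$ for all $f\in\cH$.

\noindent If $\{(f_k,\vec g_k)\}$ is bounded in $\overline\cH$, then a subsequence of $\{f_k\}$ converges a.e.-$w$, and in $L^q_{w,loc}(\Omega)$ for $1\le q<N$, to a function in $L^N_{w,loc}(\Omega)$.
\end{corollary}

\noindent{\bf Proof:} The functions in (i) form a stable space, to which Theorem \ref{general} applies with $w$ restricted to ${\rm supp}\,\chi$. By (ii), multiplication by $\chi$ maps bounded subsets of $\cH$ to bounded subsets of that space. Since $w\ll\nu$, all the $\chi f_k$ are a.e.-$w$ limits of functions from one such bounded subset. They therefore lie in its closure, which is compact in $L^q_w$ and bounded in $L^N_w$. Now cover $\Omega$ by countably many open sets on each of which some $\chi$ equals $1$, and diagonalize. $\Box$

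\medskip
In the main local theorem of \cite{CRW} (Theorem 3.20), the local Sobolev property gives (i). The cutoff property and the accompanying integrability assumption give (ii) by H\"older's inequality. In \cite[Theorem 1.4]{MR}, condition (ii) holds because $|Q|^{p/2}d\mu\le C\,d\nu$. So the Poincar\'e and doubling hypotheses can be dropped from both results.

\section{The Least Gain that Forces Compactness}

For very degenerate forms one often has only a logarithmic gain in integrability; see, e.g., \cite{CMR}. The next theorem decides which gains are sufficient. We keep the setting of \S2.1.

\begin{thm}\label{threshold}
Let $1\le p<\infty$ and $\alpha=\max\{1,p/2\}$, and let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the inequality
\begin{equation}\label{orlicz}
\sup_{f\in\cB}\int_\Omega|f|^p\,\psi(|f|)\,dw<\infty .
\end{equation}

\noindent(i) Suppose that $\limsup_{t\to\infty}\psi(t)/(\log t)^\alpha=\infty$. If $w(\Omega)<\infty$ and $\cH$ is a stable subspace of $Lip_{Q,p}(\Omega)$ satisfying \eqref{orlicz}, then $\cB$ is precompact in $L^p_w(\Omega)$.

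\noindent(ii) Suppose that $\limsup_{t\to\infty}\psi(t)/(\log t)^\alpha<\infty$. Then on $\Omega=(0,1)^3$ there are a bounded matrix $Q$ and a measure $w=\nu=\mu$ with bounded density such that \eqref{orlicz} holds for $\cH=Lip_{Q,p,0}(\Omega)$, but $\cB$ is not precompact even in $L^1_w(\Omega)$.
\end{thm}

Thus an embedding into $L^p(\log L)^a$ forces compactness exactly when $a>\max\{1,p/2\}$.

For Dirichlet forms on $L^2_w$, part (i) is close to known results, and we claim little novelty in that case. Wang \cite{W} obtains discrete spectrum from a super Poincar\'e inequality when there is a heat kernel. Miclo \cite{Mi} uses \cite{LOT} to bound the essential spectrum of hyperbounded Markov operators without a kernel. The proof below is direct and covers all $p$. It uses a continuous partition of unity, as in the IMS localization formula.

\medskip
\noindent{\bf Proof of (i):} Let
\[
\beta(s)=\sup\Big\{\int_E|f|^pdw:\ f\in\cB,\ w(E)\le s\Big\}.
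\]
Splitting the integral at $|f|=t$ gives $\beta(t^{-2p})\le t^{-p}+C/\psi(t)$. Hence
\begin{equation}\label{liminf}
\liminf_{s\to0}\beta(s)\,(\log1/s)^\alpha=0 .
\end{equation}
In particular the functions $|f|^p$, $f\in\cB$, are uniformly integrable. So it is enough to prove precompactness in $L^1_w$.

Suppose that this fails. By the Dunford--Pettis theorem, $\cB$ contains a separated sequence which converges weakly in $L^1_w$. Taking halves of differences, we find $g_k\in\cB$ with $g_k\rightharpoonup0$ and $\inf_k\|g_k\|_{L^1_w}>0$. After passing to a subsequence, $g_k^+$ and $g_k^-$ converge weakly in $L^1_w$ to the same function $h$, with $\int h\,dw>0$. We may also assume that $\chi_{\{\pm g_k>1/j\}}\rightharpoonup a_j^\pm$ in $L^2_w$ for each $j\in\mathbb N$. The functions $a_j^\pm$ increase with $j$.

On the set where all the $a_j^+$ vanish, $g_k^+\to0$ in measure, so $h=0$ there by uniform integrability. The same holds for the $a_j^-$. Hence there are $\delta=1/j$, $c\in(0,1/2)$ and a set $E$ with $w(E)>0$ on which both $a_j^+\ge2c$ and $a_j^-\ge2c$. For each measurable $E'\subset E$ it follows that
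\[
\lim_{k\to\infty} w(E'\cap\{\pm g_k\le\delta\})\le(1-2c)\,w(E').
\]
We can therefore choose a further subsequence inductively, with finitely many conditions at each step, so that for all $m$ and all signs $\sigma_i=\pm1$,
\begin{equation}\label{split}
w\big(E\cap\{\sigma_ig_i\le\delta\text{ for }i=1,\dots,m\}\big)\le s_m:=(1-c)^mw(E).
\end{equation}
The case $m=1$ shows that $f=\arctan g_1$ does not vanish a.e.\ on $E$.

Fix an even function $\varphi\ge0$ in $C_0^\infty(-\delta,\delta)$ with $\int\varphi^p=1$. For $\xi\in\R^m$, let
\[
u_\xi=f\prod_{i=1}^m\varphi(g_i-\xi_i)\in\cH .
\]
Where $u_\xi\ne0$, we have $g_i<\delta$ if $\xi_i\le0$, and $-g_i<\delta$ if $\xi_i>0$. Thus $w(E\cap\{u_\xi\ne0\})\le s_m$ by \eqref{split}. Since $\int|u_\xi|^pd\xi=|f|^p$ pointwise,
\begin{equation}\label{ims}
0<\int_E|f|^pdw=\int_{\R^m}\int_E|u_\xi|^p\,dw\,d\xi\le\beta(s_m)\int_{\R^m}\|u_\xi\|^p\,d\xi .
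\end{equation}

To estimate the last integral, let $X_1,\dots,X_m$ be independent with density $\varphi^p$, and put $Z_i=\varphi'(X_i)/\varphi(X_i)$. The $Z_i$ are independent and symmetric, and $\E|Z_i|^p=\int|\varphi'|^p$. Write $v_i=\sqrt Q\nabla g_i$. At almost every point of $\Omega$, the product rule gives
\[
\int_{\R^m}|\sqrt Q\nabla u_\xi|^pd\xi=\E\Big|\sqrt Q\nabla f+f\sum_iZ_iv_i\Big|^p .
\]
By Khintchine's inequality for vectors in a Euclidean space,
\[
\E\Big|\sum_iZ_iv_i\Big|^p\le C\,\E\Big(\sum_iZ_i^2|v_i|^2\Big)^{p/2}\le Cm^{\alpha-1}\sum_i|v_i|^p .
\]
As $f$ is bounded and $\int|v_i|^pd\mu\le1$, we get $\int\|u_\xi\|^pd\xi\le Cm^\alpha$, with $C$ independent of $m$. So \eqref{ims} gives $\beta(s_m)\ge c'm^{-\alpha}$ for all $m$. Since $\beta$ is nondecreasing and $s_m$ is a geometric sequence, this contradicts \eqref{liminf}. $\Box$

\section{A Noncompact Embedding at the Threshold}

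We now prove Theorem \ref{threshold}(ii). It suffices to take $\psi(t)=\log^\alpha(e+t)$.

The example has two vector fields. Following them around suitable rectangles in the $(t,y)$ plane translates the third variable $z$ by a power of $2$. In this way the energy controls the effect of changing any binary digit of $z$, and Gross's inequality for the discrete cube applies. The construction borrows from slit carpets \cite{Me} and from Laakso's gluing of sheets \cite{La}.

\subsection{The Form and the Measure}

A \emph{dyadic number} means an integer power of $2$. Dyadic intervals are closed on the left and open on the right, $\T=\R/\Z$, and $\{t\}=t-\lfloor t\rfloor$. Let $\delta_j=2^{-4^{j+1}}$ for $j\ge0$, so that $\delta_j=\delta_{j-1}^4$. For $j\ge1$, define $v_j$ and $\kappa_j$ as follows.
\begin{itemize}
\item If $p\ge2$, then $v_j=1$ and $\kappa_j=1/2$.
\item If $p<2$, then $v_j=8^j$, and $\kappa_j$ is the dyadic number with $\kappa_j\le v_j^{-p}<2\kappa_j$.
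\end{itemize}
Put $n_1=1$ and $n_{j+1}=n_j/(v_j\delta_j)$. These are dyadic integers. Both $1/n_j$ and $v_j/n_j=1/(\delta_jn_{j+1})$ decrease at least geometrically, and $\kappa_j\delta_{j-1}$ is a dyadic number not less than $64\delta_j$.

Let $\ep_j(y)$ be the continuous function of period $\delta_{j-1}$ described on $[0,\delta_{j-1}]$ as follows. It rises linearly from $0$ to $1$ on $[0,\delta_j]$, equals $1$ up to $\kappa_j\delta_{j-1}$, falls linearly to $0$ on the next interval of length $\delta_j$, and then vanishes. The open intervals where $0<\ep_j<1$ are its \emph{ramps}. They occupy a proportion $2\delta_{j-1}^3$ of each period.

Let $G_l$ be the set of $y$ lying in no ramp of any $\ep_j$ with $j\ge l$. Then $G_l$ fills at least half of every dyadic interval of length $\delta_{l-1}$, and almost every $y$ belongs to some $G_l$. With $c_j=2^{-j}\ep_j(1-\ep_j)$, define
\begin{gather*}
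u_j(t,y)=\frac{\ep_j(y)\{t/\delta_j\}}{n_{j+1}},\qquad U=\sum_{j\ge1}u_j,\qquad a_l(y)=\sum_{j\ge l}\frac{v_j}{n_j}\,\ep_j(y),\\
T(t,y)=t-\sum_{j\ge1}c_j(y)\,\delta_j\{t/\delta_j\}.
\end{gather*}
Both $U$ and $T$ are Lipschitz in $y$, uniformly in $t$. In the variable $t$, the function $T$ is increasing. It has slope $T_t=1-\sum c_j\in[3/4,1]$, and its $j$th term jumps up by $c_j\delta_j$ at each point of $\delta_j\Z$. If $y\in G_l$, then $T(\cdot,y)$ is affine on each dyadic interval of length $\delta_{l-1}$.

The map $\Psi(t,y,z)=(T(t,y),y,z)$ is a Borel injection of $[0,1)^3$ into itself, and it commutes with integer translations. Let $w=\nu=\mu$ be the image of Lebesgue measure under $\Psi$. Its density is at most $4/3$. Set $Q=0$ off the image of $\Psi$, and almost everywhere on the image let
\[
Q\circ\Psi=V_1V_1'+V_2V_2',\qquad V_1=(T_t,0,a_1)',\quad V_2=(T_y,1,U_y)' .
\]
Then $Q$ is bounded. If $f$ is Lipschitz and $g=f\circ\Psi$, the chain rule gives, almost everywhere,
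\begin{equation}\label{XY}
|\sqrt Q\nabla f|^2\circ\Psi=|Xg|^2+|Yg|^2,\qquad X=\partial_t+a_1\partial_z,\quad Y=\partial_y+U_y\partial_z .
\end{equation}

\subsection{Failure of Compactness}

Let $g_j=\cos\big(2\pi n_j(z-\sum_{i<j}u_i)\big)$. Since $\partial_tu_i=\ep_iv_i/n_i$ a.e.\ and $|\partial_yu_i|\le v_i/n_i$,
\[
|Xg_j|+|Yg_j|\le4\pi n_j\sum_{i\ge j}\frac{v_i}{n_i}\chi_{\{\ep_i>0\}} .
\]
The set $\{\ep_i>0\}$ has measure at most $2\kappa_i$, and $v_i(2\kappa_i)^{1/p}\le2$. So the right side is bounded in $L^p$ uniformly in $j$.

The function $g_j$ is Lipschitz in $(y,z)$, uniformly in $t$. It is also Lipschitz in $t$, apart from jumps on $\delta_{j-1}\Z$. Since $n_j/n_{i+1}$ is an integer for $i<j$, its jump at $t_0$ is at most $2\pi n_j\sum\min\{\ep_i,1-\ep_i\}$, where the sum is over the $i<j$ with $t_0\in\delta_i\Z$. This is at most a constant, depending on $j$, times the jump of $T$ at $t_0$. Hence
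\[
|g_j(t,y,z)-g_j(t',y,z)|\le C_j|T(t,y)-T(t',y)| .
\]
As $T$ is Lipschitz in $y$, it follows that $g_j\circ\Psi^{-1}$ is Lipschitz on the image of $\Psi$. Extend it to a Lipschitz function $f_j$ on $\R^3$.

Fix $\chi\in C_0^\infty(\Omega)$ with $\int\chi^2dw>0$. By \eqref{XY}, the sequence $\chi f_j$ is bounded in the norm \eqref{norm}. It is also bounded in $L^\infty_w$. The Riemann--Lebesgue lemma in $z$ shows that $\chi f_j\rightharpoonup0$ in $L^2_w$, while $\int\chi^2f_j^2\,dw\to\frac12\int\chi^2dw$. So no subsequence converges in $L^1_w$.

\subsection{The Sobolev Inequality}

Let $s=\min\{p,2\}$. The main task is to prove that for Lipschitz $f$ with compact support in $\Omega$,
\begin{equation}\label{LlogL}
\int\big(|f|^s+|\sqrt Q\nabla f|^s\big)dw\le1\quad\Longrightarrow\quad\int|f|^s\log(e+|f|)\,dw\le C .
\end{equation}
Since $Q$ and the density of $w$ are bounded, periodic extension and mollification reduce this to smooth functions $f$ on $\T^3$. In the next two lemmas $f$ may be complex-valued.

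Put $g=f\circ\Psi$, and regard $g(t,y)$ as an element of $L^s(\T,dz)$, whose norm we denote by $|\cdot|_s$. Let $S_\sigma$ be the translation $u(z)\mapsto u(z+\sigma)$, and set
\[
D(t,y)=\big|(|Xg|^2+|Yg|^2)^{1/2}(t,y,\cdot)\big|_s,\qquad h(t,y)=S_{U(t,y)}\,g(t,y).
\]
Below, $\|\cdot\|_s$ is the Lebesgue $L^s$ norm on $\T^2$ or $\T^3$. Integrating along $Y$ gives
\begin{equation}\label{vert}
|h(t,y')-h(t,y)|_s\le\int_{[y,y']}D(t,\cdot).
\end{equation}
If $y\in G_l$ and $t,t'$ lie in one dyadic interval of length $\delta_{l-1}$, then integrating along $X$ gives
\begin{equation}\label{horiz}
|S_Hh(t',y)-h(t,y)|_s\le\int_{[t,t']}D(\cdot,y),
\end{equation}
where
\[
H=a_1(y)(t'-t)+U(t,y)-U(t',y)=\sum_j\frac{\ep_j(y)}{n_{j+1}}\big(\lfloor t'/\delta_j\rfloor-\lfloor t/\delta_j\rfloor\big).
\]
If in addition $t'-t\in\delta_l\Z$, then $H=(t'-t)a_l(y)$.

\begin{lemma}\label{loop}
Let $\tau\in[\delta_l,\delta_{l-1})$ be dyadic. To each $y_0\in\T$ attach a random pair $y,y'\in G_l$ within distance $\rho$ of $y_0$. Suppose that when $y_0$ is uniformly distributed, both $y$ and $y'$ have densities bounded by a function $\varphi$. Then, with $\sigma=\tau(a_l(y)-a_l(y'))$,
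\[
\iint\E\,|S_\sigma g(t,y_0)-g(t,y_0)|_s^s\,dt\,dy_0\le C\iint\big(\rho^s+\tau^s\varphi(y)\big)D(t,y)^s\,dt\,dy .
\]
\end{lemma}

\noindent{\bf Proof:} Let $t'=t\pm\tau$ be obtained from $t$ by changing the binary digit of weight $\tau$. Then $t$ and $t'$ lie in one dyadic interval of length $\delta_{l-1}$. Apply \eqref{vert} and \eqref{horiz} along the closed path through
\[
(t,y_0),\ (t,y),\ (t',y),\ (t',y'),\ (t,y'),\ (t,y_0).
\]
The translations add up to $\pm\sigma$. They are isometries and commute with each other, so with $J=[y_0-\rho,y_0+\rho]$,
\[
|S_\sigma g(t,y_0)-g(t,y_0)|_s\le\int_J\big(2D(t,\cdot)+D(t',\cdot)\big)+\int_{[t,t']}\big(D(\cdot,y)+D(\cdot,y')\big).
\]
Now use H\"older's inequality and integrate, noting that $t\mapsto t'$ preserves measure. $\Box$

\begin{lemma}\label{digits}
We have $\displaystyle\sum_{i\ge1}\|S_{2^{-i}}g-g\|_s^s\le C\big(\|g\|_s^s+\|D\|_s^s\big)$.
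\end{lemma}

\noindent{\bf Proof:} Group the shifts $2^{-i}$ into the blocks $[1/n_{j+1},1/n_j)$. The $j$th block consists of the numbers $\tau v_j/n_j$ with $\tau\in[\delta_j,1/v_j)$ dyadic, and has at most $4^{j+1}$ members.

\smallskip
\emph{The case $p<2$.} Let $Z_j=\{y:\ep_i(y)=0\text{ for all }i>j\}$ and $L_j=Z_j\cap\{\ep_j=1\}$. The sets $L_j$ are disjoint. Since $\sum2\kappa_i<1/2$, the set $Z_j$ fills at least half of each dyadic interval of length $\delta_j$. Hence $L_j$ fills a proportion at least $\kappa_j/4\ge v_j^{-p}/8$ of each dyadic interval $I$ of length $\delta_{j-1}$.

For $y_0\in I$, choose $y$ uniformly in $I\cap L_j$ and $y'$ uniformly in $I\cap Z_{j-1}$. Lemma \ref{loop} applies with $l=j$, $\rho=\delta_{j-1}$, $\varphi=2+8v_j^p\chi_{L_j}$ and $\sigma=\tau v_j/n_j$. It gives
\[
\|S_{\tau v_j/n_j}g-g\|_p^p\le C(\delta_{j-1}^p+\tau^p)\|D\|_p^p+C(\tau v_j)^p\iint_{\T\times L_j}D^p
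\]
for dyadic $\tau\in[\delta_j,\delta_{j-1})$. The same estimate for larger dyadic $\tau$ follows from the case $\tau=\delta_{j-1}/2$ and the triangle inequality. So the $j$th block contributes at most
\[
C\big(4^{j}\delta_{j-1}^p+v_j^{-p}\big)\|D\|_p^p+C\iint_{\T\times L_j}D^p ,
\]
and the sum over $j$ is at most $C\|D\|_p^p$.

\smallskip
\emph{The case $p\ge2$.} Here $s=2$ and $v_j=1$. Write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. Both $X$ and $Y$ commute with translations in $z$. By Plancherel's theorem we may therefore assume that $g=\tilde g(t,y)\ee(kz)$ with $k\in\Z$ and $\|g\|_2=1$. With $\Lambda=1+\|D\|_2$, we must show that
\begin{equation}\label{symbol}
\sum_{i\ge1}|\ee(k2^{-i})-1|^2\le C\Lambda^2 .
\end{equation}
Choose $\eta_j$ with $\delta_j\eta_j\equiv k/n_{j+1}\pmod1$ and $|\delta_j\eta_j|\le1/2$. Then $k\tau/n_j\equiv\tau\eta_j\pmod1$ whenever $\tau\in\delta_j\Z$.

Let $\tau\in[\delta_l,\delta_{l-1})$ be dyadic, and let $m=l$ or $m=l+1$. We claim that
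\begin{equation}\label{cos}
1-\prod_{j\ge m}\cos^2(\pi\tau\eta_j)\le C_*(\tau+\delta_{m-1})^2\Lambda^2 .
\end{equation}
Given $y_0$, let $I$ be the dyadic interval of length $\delta_{m-1}$ containing it. If $m=l+1$ and the interior of $I$ is a ramp of $\ep_l$, replace $I$ by its right neighbor. Choose $y$ and $y'$ independently and uniformly in $I\cap G_m$, which is contained in $G_l$.

Whether $\ep_j$ is $0$, is $1$ or is on a ramp is decided, almost everywhere, by the binary digits with weights in $[\delta_j,\delta_{j-1})$. Moreover the values $0$ and $1$ are equally likely. So the $\ep_j(y)$, $j\ge m$, are independent fair bits, and $\ep_l(y)=\ep_l(y')$ if $m=l+1$. Consequently, for every $y_0$,
\[
\E|\ee(k\sigma)-1|^2=2-2\prod_{j\ge m}\cos^2(\pi\tau\eta_j).
\]
Lemma \ref{loop} with $\rho=2\delta_{m-1}$ and $\varphi=4$ now gives \eqref{cos}.

Let $\tau_0$ be the largest dyadic number with $\tau_0<\delta_0$ and $4C_*\tau_0^2\Lambda^2\le1/4$. Then $1/\tau_0\le C\Lambda$. Define $l_0$ by $\delta_{l_0}\le\tau_0<\delta_{l_0-1}$.

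Fix $j>l_0$. For dyadic $\tau\in[\delta_j,\tau_0]$, use \eqref{cos} with $m=\min\{l+1,j\}$. Then $\delta_{m-1}\le\tau_0$, so $\sin^2(\pi\tau\eta_j)\le1/4$, that is, $\tau\eta_j$ is within $1/6$ of an integer. Starting from $|\delta_j\eta_j|\le1/2$ and doubling $\tau$ repeatedly, we conclude that $|\tau\eta_j|\le1/6$ for all these $\tau$, including $\tau_0$.

Next use \eqref{cos} with $\tau=\tau_0$ and $m=l_0+1$. Since $\cos^2x\le e^{-x^2}$ for $|x|\le\pi/2$, it gives
\[
\sum_{j>l_0}\eta_j^2\le\tau_0^{-2}.
\]
The $j$th block contributes at most $\sum_{\tau<1}(2\pi\tau\eta_j)^2\le C\eta_j^2$ to \eqref{symbol}, the sum being over dyadic $\tau$. The blocks with $j\le l_0$ have at most $4^{l_0+2}\le C\delta_{l_0-1}^{-2}\le C\tau_0^{-2}$ members in all, each contributing at most $4$. This proves \eqref{symbol}. $\Box$

\medskip
\noindent{\bf Proof of \eqref{LlogL}:} The hypothesis says that $\|g\|_s^s+\|D\|_s^s\le1$. Let $b(t,y)=|g(t,y)|_s$, and let $b_l$ be obtained by averaging $b$ over the dyadic squares of side $\delta_l$. Any two points of such a square can be joined inside it by two vertical segments and a horizontal segment at any of its heights in $G_{l+1}$. Using \eqref{vert} and \eqref{horiz} and averaging over these heights, we get $\|b-b_l\|_s\le C\delta_l$. If $1/q=1/s-1/16$, then
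\[
\|b_{l+1}-b_l\|_q\le\delta_{l+1}^{-1/8}\|b_{l+1}-b_l\|_s\le C\delta_l^{1/2}.
\]
Hence $\|b\|_q\le C$, and so $\iint b^s\log b^s\le C$.

Gross's inequality \cite{G} states that for the uniform probability on $\{0,1\}^m$,
\[
\E u^2\log u^2\le\E u^2\log\E u^2+\tfrac12\sum_i\E(u\circ\theta_i-u)^2,
\]
where $\theta_i$ changes the $i$th coordinate. Apply it to the binary digits of $z$, and let $m\to\infty$ using martingale convergence. Changing the $i$th digit translates $z$ by $\pm2^{-i}$, so for bounded $u$ on $\T$,
\[
\int u^2\log u^2\,dz\le|u|_2^2\log|u|_2^2+\sum_{i\ge1}|S_{2^{-i}}u-u|_2^2 .
\]
Take $u=|g(t,y)|^{s/2}$, and note that $\big||x|^{s/2}-|x'|^{s/2}\big|^2\le|x-x'|^s$ because $s\le2$. Integrating in $(t,y)$ and using Lemma \ref{digits}, we obtain $\int|g|^s\log|g|^s\le C$. This implies \eqref{LlogL}. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{threshold}(ii):} By \S4.2, only \eqref{orlicz} remains. For $p\le2$ it is \eqref{LlogL}. Let $p>2$ and $f\in\cB$, and put
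\[
\lambda=\log(e+|f|),\qquad\mathcal I=\int|f|^p\lambda^{p/2}dw<\infty,\qquad u=|f|^{p/2}\lambda^{(p-2)/4}.
\]
Then $u$ is Lipschitz with compact support. By the chain rule and H\"older's inequality,
\[
\int\big(u^2+|\sqrt Q\nabla u|^2\big)dw\le C\int|f|^{p-2}\lambda^{(p-2)/2}\big(f^2+|\sqrt Q\nabla f|^2\big)dw\le M^2,
\]
where $M^2=C(1+\mathcal I)^{1-2/p}\ge1$. Apply \eqref{LlogL} to $u/M$. Since $\lambda\le2\log(e+u)$,
\[
\mathcal I=\int u^2\lambda\,dw\le CM^2(1+\log M)\le C(1+\mathcal I)^{1-2/p}\log(e+\mathcal I).
\]
Hence $\mathcal I\le C$, which is \eqref{orlicz}. $\Box$

\begin{remark}
We have not settled two points. The density of $w$ in the example vanishes on a set of positive measure, and we do not know whether $w$ can be taken to be Lebesgue measure. Also, under $(C_{r,p})$ with $r<p$, Theorem \ref{general} gives compactness for all $q<N$ but the optimal rate only for $q\le r$. The second point does not affect the spaces of Section 2, for which $r=p$.
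\end{remark}

\end{document}
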